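\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Local limit theorems for permutation patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of occurrences of a fixed pattern in a random permutation is
asymptotically normal, but this does not determine the probability of an
individual value. We prove the local central limit theorem for every pattern.
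It holds uniformly over the permutations generated by all copulas that dominate
a fixed multiple of Lebesgue measure, and it has consequences for exactly
prescribed pattern counts far from the mean. For the patterns of length three we
obtain a joint local limit theorem, with a non-Gaussian limit. We also solve two
problems on balanced permutations left open by Beniamini, Lavee and Linial. The
number of 3-balanced permutations of admissible size $n$ is asymptotic to an
explicit constant times $n!/n^{11}$, and the least possible deviation from
$k$-balance is of order $n^{k-1}$ for every $k\ge4$.
\end{abstract}

\noindent\emph{Keywords:} Balanced permutation; characteristic function; copula;
Hoeffding decomposition; local limit theorem; permuton; random permutation.

\section{Introduction}\label{sec:intro}

A permutation $\sigma$ of size $k$ occurs as a pattern in a permutation $\tau$
wherever $k$ entries of $\tau$, read from left to right, are ordered in the same
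way as the entries of $\sigma$. Let $N_\sigma(\tau)$ be the number of occurrences.
A basic enumeration problem asks how many permutations of size $n$ have
$N_\sigma(\tau)=m$. For $\sigma=21$ we are counting inversions. The generating
function is then a product, and in the central range the answer is given
asymptotically by the normal density; see~\cite{Bender,Margolius}.

For longer patterns the known limit theorems concern intervals of values.
Asymptotic normality was studied by B\'ona~\cite{Bona} and proved jointly for all
patterns by Janson, Nakamura and Zeilberger~\cite{JNZ}. Rates of convergence and
other refinements are given in~\cite{Hofer,FMN}, degenerate linear combinations
are analyzed in~\cite{EZ}, and large deviations in~\cite{KKRW}. The standard
deviation of $N_\sigma$ is of order $n^{k-1/2}$, so that even a normal
approximation with error $n^{-1/2}$ only resolves intervals of length $n^{k-1}$.
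The step to individual values is not a formality. For subgraph counts in random
graphs it was taken in~\cite{GK,Berkowitz,SS}, and the local theorem can fail if
the subgraph is disconnected~\cite{SS}. It also fails for the number of arithmetic
progressions in a random set~\cite{BSS}. For permutations, some values of
$N_\sigma$ below the maximum may not be attained at all~\cite{BSV}. We are not
aware of a local limit theorem for any pattern of length three or more. Below we
prove one for all patterns.

Exact counts are also the subject of the theory of balanced permutations, begun by
Cooper and Petrarca~\cite{CP}. A permutation is \emph{$k$-balanced} if all patterns
of length $k$ occur in it equally often. Beniamini, Lavee and Linial~\cite{BLL}
constructed 3-balanced permutations of every size permitted by divisibility. For
$k\ge4$ they proved that some count always deviates from $\binom nk/k!$ by at
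least a constant multiple of $n^{k-1}$, and for $k=4$ they showed that this order
is attained. Their work leaves open how many 3-balanced permutations there are,
and whether the order $n^{k-1}$ is attained for $k\ge5$. We answer both questions.

Our starting point is the approach of Baringhaus and Gr\"ubel~\cite{BG}. They
regard the pattern counts of a permutation generated by a copula as a family of
$U$-statistics, and from the Hoeffding decomposition they obtain a central limit
theorem that needs no smoothness and allows the copula to vary with $n$. This
theorem depends on the first level of the decomposition. Local results depend on
all levels, because different levels control the characteristic function at
different frequencies. The kernels of order two and higher jump when two points
exchange their order, and we use these jumps to extract many independent
contributions from one sample. The analytic devices involved, repeated use of the
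Cauchy--Schwarz inequality and Taylor expansion of a small remainder, are known
from the theory of symmetric statistics~\cite{Goetze,BGZ} and from the work on
subgraph counts~\cite{Berkowitz,SS}. The new ingredient is a family of point
configurations, called probes below, that makes them applicable to patterns.

Section~\ref{sec:basic} contains the notation and the definition of probes, and
Section~\ref{sec:cf} a general bound for characteristic functions. In
Section~\ref{sec:single} we deduce the local central limit theorem and use its
uniformity in the copula to treat counts far from the mean.
Section~\ref{sec:balanced} deals with the joint distribution of the patterns of
length three and with balanced permutations.

\section{Basic concepts and notation}\label{sec:basic}

We write $\bS_n$ for the set of permutations of $[n]=\{1,\ldots,n\}$ and put
$t(\tau,\sigma)=N_\sigma(\tau)/\binom nk$ for $\tau\in\bS_n$, $\sigma\in\bS_k$.
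Throughout, $2\le k\le n$. A copula, or permuton, is identified with a probability
measure $C$ on $[0,1]^2$ that has uniform marginals; see~\cite{BFW} for a survey.
Given a sample $Z_1,\ldots,Z_n$ from $C$, the permutation $\Pi_n$ \emph{generated
by $C$} lists the ranks of the $y$-coordinates in the order of increasing
$x$-coordinates. The probability $t(C,\sigma)=P(\Pi_k=\sigma)$ is continuous in
$C$ with respect to weak convergence~\cite{Hopp}. Lebesgue measure $C_0$ generates
the uniform distribution on $\bS_n$. For $0<\gamma\le1$ let
\[
  \sC_\gamma:=\{C:\ C(B)\ge\gamma\,C_0(B)\text{ for all Borel sets }B\}.
\]
This class is weakly compact, and its elements need not have a density.

A \emph{linear pattern statistic of degree $k$} is a random variable
$F=\sum_{\sigma\in\bS_k}\theta(\sigma)N_\sigma(\Pi_n)$, where the real coefficients
may depend on $n$. Let $h_\theta(z_1,\ldots,z_k)$ be the value of $\theta$ at the
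pattern formed by $z_1,\ldots,z_k$; we write $h_\sigma$ if $\theta$ is the indicator
of $\sigma$. With $z_S=(z_i)_{i\in S}$, put
\[
 \bar h_{\theta,r}(z_1,\ldots,z_r)=Eh_\theta(z_1,\ldots,z_r,Z_{r+1},\ldots,Z_k),
 \qquad
 h_{\theta,r}=\sum_{S\subset[r]}(-1)^{r-|S|}\,\bar h_{\theta,|S|}(z_S).
\]
The kernels $h_{\theta,r}$, $r\ge1$, are symmetric and \emph{canonical}, which means
that integration over any one argument gives zero. The Hoeffding decomposition is
\begin{equation}\label{eq:hoeff}
  F=EF+\sum_{r=1}^k\ \sum_{S\subset[n],\,|S|=r}g_r(Z_S),
  \qquad g_r:=\binom{n-r}{k-r}h_{\theta,r}.
\end{equation}
We measure the size of the $r$th level by $a_r:=\sup|g_r|$ and $b_r:=n^{r/2}a_r$.
The terms in~\eqref{eq:hoeff} are orthogonal, so that
\begin{equation}\label{eq:var}
  \var F\le b_1^2+\cdots+b_k^2 .
\end{equation}
We will use the following one-dimensional case of \cite[Theorem 2]{BG}. If $\Pi_n$
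is generated by $C_n$ and $C_n\to C$ weakly, then, in distribution,
\begin{equation}\label{eq:BG}
  \sqrt n\,\bigl(t(\Pi_n,\sigma)-t(C_n,\sigma)\bigr)\ \to\
  N\bigl(0,\,k^2Eh_{\sigma,1}^2(Z_1)\bigr),
\end{equation}
where the variance refers to $C$.

A \emph{chamber} is the convex set of all $r$-tuples of points with a given strict
order of the $x$-coordinates and a given strict order of the $y$-coordinates.
Kernels are only evaluated on chambers, and distances are taken in the
$\ell^1$-norm. If $(z_1,\ldots,z_r)$ moves within a chamber, then
$h_\theta(z_1,\ldots,z_r,Z_{r+1},\ldots,Z_k)$ can change only when a coordinate of
one of the random points is passed. The marginals of $C$ are uniform, hence
\begin{equation}\label{eq:lip}
  h_{\theta,r}\text{ is Lipschitz on each chamber, with constant at most }
  c_k\max|\theta|,
\end{equation}
where $c_k$ depends on $k$ only. We call $F$ \emph{$\Lambda$-regular} if
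$\max|\theta|\le\Lambda$ and each $g_r$ has Lipschitz constant at most $\Lambda a_r$
on each chamber.

A \emph{probe of order $r\ge2$} consists of points $w_1,\ldots,w_r\in(0,1)^2$ and
offsets $v_j^0\ne v_j^1$ in $\bZ^2$, $j\in[r]$. For all small $\delta>0$ the points
$z_j^a=w_j+\delta v_j^a$ are required to satisfy two conditions.
\begin{itemize}
\item[(P1)] For $i\ne j$ and $a,b\in\{0,1\}$, the points $z_i^b$ and $z_j^a$ differ
in both coordinates.
\item[(P2)] For $2\le j<i$ and $b\in\{0,1\}$, the position of $z_j^a$ relative to
$z_i^b$ (left or right, below or above) does not depend on $a$.
\end{itemize}
We identify the probe with the linear functional
\[
  \partial g:=\lim_{\delta\downarrow0}\sum_{\omega\in\{0,1\}^r}
   (-1)^{|\omega|}\,g(z_1^{\omega_1},\ldots,z_r^{\omega_r}),
   \qquad |\omega|:=\omega_1+\cdots+\omega_r,
\]
which is defined for all $g$ that are Lipschitz on each chamber. We have
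$|\partial g|\le2^r\sup|g|$, and $\partial g=0$ if $g$ does not depend on one of its
arguments. In particular, $\partial h_{\theta,r}=\partial\bar h_{\theta,r}$.

The main examples are the \emph{horizontal probes}. Here $w_j=(x,y_j)$ with distinct
$y_1,\ldots,y_r$, and
\[
  v_j^0=(j,0)\ \text{ for }j\ge1,\qquad v_1^1=(-2,0),\quad v_2^1=(-1,0),\qquad
  v_j^1=(-j,0)\ \text{ for }j\ge3 .
\]
The four positions of the first two points give the left-to-right orders
$12,12,21,12$ with signs $+,-,-,+$. Each later point is appended on the right with
sign $+$, or on the left with sign $-$. The signed sum of all left-to-right orders is
therefore the iterated commutator
\begin{equation}\label{eq:lie}
   [\cdots[[1,2],3],\cdots,r],\qquad\text{where }[u,j]:=uj-ju,
\end{equation}
and in this sum the order $12\cdots r$ has coefficient $1$.

\section{A bound for characteristic functions}\label{sec:cf}

We begin with two lemmas of a standard type. By $\|\cdot\|_q$ we denote the
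$L^q$-norm, where $q\ge2$ is an integer.

\begin{lemma}\label{lem:moment}
Let $W_1,\ldots,W_n$ be independent and let $\mathcal S$ be a family of $s$-element
subsets of $[n]$. If the functions $f_S$, $S\in\mathcal S$, are canonical and bounded
in absolute value by $a$, then
$\|\sum_{S\in\mathcal S}f_S(W_S)\|_q\le c_{s,q}\,a\,|\mathcal S|^{1/2}$.
\end{lemma}

\begin{proof}
Let $d_i$ be the sum of the terms with $\max S=i$. These are martingale differences,
so the inequalities of Burkholder and Minkowski give
$\|\sum_i d_i\|_q^2\le c_q\sum_i\|d_i\|_q^2$. Conditionally on $W_i$, the variable
$d_i$ is a sum of the same kind with $s-1$ in place of $s$. Now use induction, the
case $s=0$ being trivial.
\end{proof}

\begin{lemma}\label{lem:taylor}
Let $W_0,\ldots,W_L$ be independent and let $G_l$ be a real function of $W_l$, with
$|Ee^{\ii G_l}|\le1-\varepsilon_0$ for $1\le l\le L$, where $0<\varepsilon_0<1$.
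Suppose that each of the real variables $R_1,\ldots,R_m$ is a function of $W_0$ and
at most $k$ of $W_1,\ldots,W_L$, and that $\sum_j\|R_j\|_q\le\varepsilon\le1$. Then
\[
  \Bigl|E\exp\Bigl(\ii\sum_{l=0}^LG_l+\ii\sum_{j=1}^mR_j\Bigr)\Bigr|
  \ \le\ 3(1-\varepsilon_0)^{L-kq}+\varepsilon^q .
\]
\end{lemma}

\begin{proof}
Put $R=\sum_jR_j$ and replace $e^{\ii R}$ by $\sum_{d<q}(\ii R)^d/d!$. The error is at
most $E|R|^q\le\varepsilon^q$. A product $R_{j_1}\cdots R_{j_d}$ does not involve at
least $L-kq$ of the variables $W_1,\ldots,W_L$. We integrate these first and then
apply H\"older's inequality. This bounds the term of order $d$ by
$(1-\varepsilon_0)^{L-kq}\varepsilon^d/d!$.
\end{proof}

The next result is the basis for both local limit theorems. Its conclusion is
trivial for bounded $n$, so in applications the hypothesis has to be checked for
large $n$ only.

\begin{theorem}\label{thm:cf}
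Fix $k\ge2$, positive numbers $\gamma,\Lambda,\beta,\kappa$, and a finite set
$\mathcal P$ of probes. Let $C\in\sC_\gamma$ and let $F$ be a $\Lambda$-regular linear
pattern statistic of degree $k$. Suppose that, for each $r\in\{2,\ldots,k\}$ such that
$b_s\le n^{1/4}$ for all $s>r$, there is a probe $\partial\in\mathcal P$ of order $r$ with
\begin{equation}\label{eq:hyp}
   \dist(\partial g_r,\,2\pi\bZ)\ \ge\ \beta\,a_r .
\end{equation}
Then $|Ee^{\ii F}|\le c\,(1+\var F)^{-\kappa}$, where $c$ depends only on the fixed
quantities.
\end{theorem}

\begin{proof}
The letter $c$ and the implied constants denote positive numbers that depend only on
the fixed quantities and on $q$, and that may change from line to line.

We first select a level. Let $T=1+(\var F)^{1/2}$. We may assume that $T$ is large,
and as $T\le cn^k$ so is $n$. Put $K_r=T^{1/(2^{r+1}k)}$. By~\eqref{eq:var} there is an
$r$ with $b_r\ge K_r$. We take the largest such $r$ and write $K=K_r$. Then
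\begin{equation}\label{eq:level}
   K\le n^{1/2},\qquad b_r\ge K,\qquad b_s\le K^{1/2}\le n^{1/4}\quad\text{for }s>r.
\end{equation}
Let $L=\lfloor K^{1/(10k^2)}\rfloor$. It suffices to show that
$|Ee^{\ii F}|^{2^r}=O(L^{-q})$ for every $q$. This will follow from
Lemma~\ref{lem:taylor}, applied with a fixed $\varepsilon_0$ and with $O(L^k)$
remainder terms, each of norm $O(L^{-k-1})$.

\medskip\noindent\emph{The case $r=1$.}
The function $g_1$ has mean zero and Lipschitz constant at most $\Lambda a_1$ on the
whole square. It takes two values that differ by at least $a_1$. Hence there is a
horizontal or vertical segment at whose end points its values differ by at least
$a_1/2$. Consider the parallel segments in an adjacent band of width
$\min\{1/(8\Lambda),1/2\}$ within the square. The ranges of $g_1$ on these segments
contain a common interval $J$ of length $a_1/4$. On each of them the preimage of a
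Borel set $B\subset J$ has length at least $|B|/(\Lambda a_1)$. Since
$C\in\sC_\gamma$, the law of $g_1(Z_1)$ thus dominates a constant multiple of the
uniform distribution on $J$, and
\[
   |Ee^{\ii g_1(Z_1)}|\ \le\ 1-c\min\{1,a_1^2\}.
\]
Let $M=\lceil a_1^{-2}\rceil$. Then $M/n\le b_1^{-2}+n^{-1}\le2K^{-2}$, so we can
choose disjoint sets $A_1,\ldots,A_L\subset[n]$ of size $M$. Let $W_l=Z_{A_l}$ and let
$W_0$ consist of the remaining points. The variables $G_l=\sum_{i\in A_l}g_1(Z_i)$
satisfy $|Ee^{\ii G_l}|\le1-c$. Let $G_0$ be the sum of $EF$ and all terms
in~\eqref{eq:hoeff} for which $S$ meets no $A_l$. We group the other terms according
to $s=|S|\ge2$ and the set of those $l$ for which $S$ meets $A_l$. There are $O(L^k)$
groups, each with at most $LMn^{s-1}$ terms. By Lemma~\ref{lem:moment}
and~\eqref{eq:level}, the sum over a group has norm at most
\[
   c\,b_s(LM/n)^{1/2}\ \le\ c\,L^{1/2}K^{-1/2}\ \le\ c\,L^{-k-1},
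\]
as required.

\medskip\noindent\emph{The case $r\ge2$.}
By~\eqref{eq:level} there is a probe that satisfies~\eqref{eq:hyp}. With
$\alpha:=\partial g_r$ we have
\begin{equation}\label{eq:alpha}
   \beta a_r\le|\alpha|\le2^ra_r,\qquad a_r\le\pi/\beta .
\end{equation}
We place $L$ copies of the probe next to each other. Let $\delta=L^{-k-2}$, and fix an
integer $v$ that exceeds twice the largest absolute coordinate of the offsets by more
than one. For $j\in[r]$, $l\in[L]$ and $a\in\{0,1\}$ define the open square
\[
   Q_{j,l}^a:=w_j+\delta\bigl(v_j^a+(lv,lv)+(0,1)^2\bigr).
\]
It lies in $[0,1]^2$, within distance $O(L\delta)$ of $w_j$. We claim that, for any
$l_1,\ldots,l_r\in[L]$ and any points $z_j^a\in Q_{j,l_j}^a$,
\begin{equation}\label{eq:diag}
   \sum_{\omega\in\{0,1\}^r}(-1)^{|\omega|}g_r(z_1^{\omega_1},\ldots,z_r^{\omega_r})
   \ =\ \alpha\cdot1(l_1=\cdots=l_r)+O(L\delta a_r).
\end{equation}
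Indeed, the order of two of these points in a given coordinate is determined by $w_i$
and $w_j$ if these differ in that coordinate. Otherwise it is determined by $l_i$ and
$l_j$ if $l_i\ne l_j$, and by the offsets if $l_i=l_j$. So if all $l_j$ are equal, then
each configuration lies in the same chamber as its counterpart in the definition of
$\partial$, and~\eqref{eq:diag} follows from regularity. If they are not all equal, let
$j$ be the first index with $l_j\ne l_1$. Changing $\omega_j$ does not alter the position
of the $j$th point relative to the $i$th. For $i<j$ this holds because $l_i\ne l_j$,
and for $i>j$ it holds for the same reason or by (P2). The terms in~\eqref{eq:diag} thus
cancel in pairs, up to $O(L\delta a_r)$.

Next we choose disjoint sets $A_{j,l}\subset[n]$, $j\in[r]$, $l\in[L]$, of a common size
$M$ to be specified below, and put $A_j=\bigcup_lA_{j,l}$. As $C\in\sC_\gamma$, we may
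assume that the sample points are independently marked with probability $\gamma$, and
that the marked points are uniformly distributed on the square. An index $i\in A_{j,l}$
is called \emph{active} if $Z_i$ is marked and lies in $Q_{j,l}^0\cup Q_{j,l}^1$. This
has probability $2\gamma\delta^2$. For an active $i$ let $Z_i^0\in Q_{j,l}^0$ and
$Z_i^1\in Q_{j,l}^1$ be $Z_i$ and its translate into the other square. Let $\mathscr F$
be generated by the set of active indices, their pairs $(Z_i^0,Z_i^1)$, and all inactive
points. Given $\mathscr F$, the active points are $Z_i=Z_i^{\epsilon_i}$ with
independent fair bits $\epsilon_i$.

Let $\epsilon_i'$ be further independent fair bits. For $\omega\in\{0,1\}^r$ let
$F^\omega$ be the value of $F$ after $\epsilon_i$ has been replaced by $\epsilon_i'$
for all active $i$ in those $A_j$ with $\omega_j=1$. For each $\omega$ the modified
points are again a sample from $C$. Conditionally on $\mathscr F$ we apply the
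Cauchy--Schwarz inequality once for each of the $r$ groups of bits. Together with
Jensen's inequality this gives
\begin{equation}\label{eq:CS}
   |Ee^{\ii F}|^{2^r}\ \le\ Ee^{\ii G},\qquad G:=\sum_\omega(-1)^{|\omega|}F^\omega .
\end{equation}
We insert~\eqref{eq:hoeff}. All terms for which $S$ misses some $A_j$ cancel. Put
$\eta_i=\epsilon_i'-\epsilon_i$ if $i$ is active and $\eta_i=0$ otherwise. A set
$S=\{i_1,\ldots,i_r\}$ with $i_j\in A_{j,l_j}$ contributes nothing to $G$ unless all its
elements are active, and then it contributes $\eta_{i_1}\cdots\eta_{i_r}$ times the left
hand side of~\eqref{eq:diag}, with $z_j^a=Z_{i_j}^a$. Consequently,
\begin{equation}\label{eq:G}
   G=\sum_{l=1}^LG_l+R'+R'',\qquad
   G_l:=\alpha\prod_{j=1}^rU_{j,l},\qquad U_{j,l}:=\sum_{i\in A_{j,l}}\eta_i ,
\end{equation}
where $R'$ collects the error terms from~\eqref{eq:diag} and $R''$ the terms with
$|S|>r$. Let $W_l$ consist of all random variables attached to the indices in
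$\bigcup_jA_{j,l}$, and let $W_0$ consist of the rest.

We now fix $M$ and bound the characteristic function of $G_l$. The $\eta_i$ are
independent and take each of the values $\pm1$ with probability $\gamma\delta^2/2$. Their
characteristic function is nonnegative, hence so is $Ee^{\ii G_l}=E\cos G_l$. The
variance of $U_{j,l}$ is $\nu:=M\gamma\delta^2$. With $\alpha_0=3^{-r}$ and
$\nu_0=\max\{1,(\alpha_0/|\alpha|)^{2/r}\}$ we choose $M$ such that
$\nu_0\le\nu\le2\nu_0$. Then $EU_{j,l}^4\le3\nu^2+\nu\le4\nu^2$.
If $|\alpha|\le\alpha_0$, it follows that $\alpha_0^2\le EG_l^2\le2^r\alpha_0^2$ and
$EG_l^4\le4^r(EG_l^2)^2$, so that
\[
   E\cos G_l\ \le\ 1-\tfrac12EG_l^2+\tfrac1{24}EG_l^4\ \le\ 1-\alpha_0^2/3 .
\]
If $|\alpha|>\alpha_0$, then $1\le\nu\le2$ and
$P(U_{j,l}=1)\ge(\nu/2)(1-\gamma\delta^2)^M\ge c$. Hence $P(G_l=\alpha)\ge c$. Further,
$\dist(\alpha,2\pi\bZ)\ge\beta2^{-r}\alpha_0$ by~\eqref{eq:hyp} and~\eqref{eq:alpha}.
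In both cases, therefore, $|Ee^{\ii G_l}|\le1-c$. Also, \eqref{eq:alpha} shows that in
both cases
\begin{equation}\label{eq:M}
   a_r\nu^{r/2}\le c,\qquad\text{and thus}\qquad
   (M/n)^{r/2}\le c\,\delta^{-r}b_r^{-1}\le c\,\delta^{-r}K^{-1}.
\end{equation}
In particular $rLM/n\le cL^{2k+5}K^{-2/k}<1$ for large $K$, so the sets $A_{j,l}$ can
indeed be chosen.

It remains to bound the remainders. We split $R'$ according to $(l_1,\ldots,l_r)$. Given
$\mathscr F$, each of these $L^r$ parts is a multilinear form in the centered variables
$\eta_i$ with active $i$, and its coefficients are $O(L\delta a_r)$. The numbers of
active indices in the sets $A_{j,l_j}$ are independent and binomial with mean
$2\nu\ge2$, so their $q$th moments are $O(\nu^q)$. Lemma~\ref{lem:moment}, applied
conditionally, and~\eqref{eq:M} bound the norm of each part by
\[
   c\,L\delta\,a_r\nu^{r/2}\ \le\ c\,L^{-k-1}.
\]
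We split $R''$ according to $\omega$, the size $s>r$ of $S$, and the set of those $l$ for
which $S$ meets $\bigcup_jA_{j,l}$. There are $O(L^k)$ parts. As $S$ has to meet every
$A_j$, each part has at most $(LM)^rn^{s-r}$ terms. By Lemma~\ref{lem:moment},
\eqref{eq:level} and~\eqref{eq:M}, its norm is at most
\[
   c\,b_s(LM/n)^{r/2}\ \le\ c\,L^{k^2+5k/2}K^{-1/2}\ \le\ c\,L^{-k-1}.
\]
The last step uses $k^2+7k/2+1\le3k^2$. Lemma~\ref{lem:taylor} now applies
to~\eqref{eq:G}, and~\eqref{eq:CS} completes the proof.
\end{proof}

\section{Single patterns}\label{sec:single}

In this section $\sigma\in\bS_k$ is fixed. For $\Pi_n$ generated by $C$ we write
\[
  p_n(m)=P\bigl(N_\sigma(\Pi_n)=m\bigr),\qquad
  \mu_n=\binom nk t(C,\sigma),\qquad s_n^2=\var N_\sigma(\Pi_n).
\]

\subsection{A local central limit theorem}

We first check that every level of the Hoeffding decomposition of $N_\sigma$ is
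nonzero, and that the levels above the first are detected by probes.

\begin{lemma}\label{lem:single}
For each $\gamma$ there are $c>0$ and horizontal probes $\partial_2,\ldots,\partial_k$ of
orders $2,\ldots,k$ such that, for all $C\in\sC_\gamma$,
\[
  \sup|h_{\sigma,1}|\ge c,\qquad \partial_rh_{\sigma,r}\ge c\quad\text{for }2\le r<k,
  \qquad \partial_kh_{\sigma,k}=1 .
\]
\end{lemma}

\begin{proof}
As $\sigma(1)$ cannot be equal to both $1$ and $k$, the function $\bar h_{\sigma,1}$
vanishes at $(0,0)$ or at $(0,1)$. Its mean is $t(C,\sigma)\ge\gamma^k/k!$. This proves
the first statement.

For $r\ge2$ fix $y_1,\ldots,y_r\in(0,1)$ that are ordered in the same way as
$\sigma(1),\ldots,\sigma(r)$, and consider the horizontal probe with some $x<1/2$. By
dominated convergence, $\partial\bar h_{\sigma,r}$ is the expectation of
\[
  X:=\partial h_\sigma(\,\cdot\,,Z_{r+1},\ldots,Z_k),\qquad\text{where }|X|\le2^r .
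\]
With probability at least $1-kx$ all of $Z_{r+1},\ldots,Z_k$ lie to the right of $x$. On
this event the pattern $\sigma$ can only arise if the points of the probe are in the
order $12\cdots r$. By~\eqref{eq:lie}, $X$ is then the indicator of the event that
$Z_{r+1},\ldots,Z_k$ complete this configuration to $\sigma$. For $r=k$ this means $X=1$.
For $r<k$, the completions that use only points to the right of $1/2$ form a set of
Lebesgue measure $c_1>0$, which does not depend on $x$. Hence
$EX\ge\gamma^kc_1-2^kkx$, and it remains to take $x$ small.
\end{proof}

Let $\varphi$ be the standard normal density and let $\Delta p(m)=p(m+1)-p(m)$. The case
$j=0$ of the following result is the local central limit theorem.

\begin{theorem}\label{thm:llt}
Let $\sigma\in\bS_k$, $k\ge2$, and $0<\gamma\le1$. Then $s_n$ is of exact order
$n^{k-1/2}$, uniformly in $C\in\sC_\gamma$, and for each integer $j\ge0$,
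\[
  \lim_{n\to\infty}\ \sup_{C\in\sC_\gamma}\ \sup_{m\in\bZ}\
  \Bigl|s_n^{j+1}\Delta^jp_n(m)-\varphi^{(j)}\Bigl(\frac{m-\mu_n}{s_n}\Bigr)\Bigr|=0 .
\]
In particular, for uniformly distributed permutations, and uniformly in $m$,
\[
  \#\{\tau\in\bS_n:N_\sigma(\tau)=m\}
  =\frac{n!}{s_n}\,\Bigl(\varphi\Bigl(\frac{m-\binom nk/k!}{s_n}\Bigr)+o(1)\Bigr).
\]
\end{theorem}

\begin{proof}
Consider $F=uN_\sigma(\Pi_n)$ with $|u|\le\pi$. By Lemma~\ref{lem:single} the norms
$\sup|h_{\sigma,r}|$ are bounded away from $0$ and $\infty$ on $\sC_\gamma$. Hence $a_r$ is
of exact order $|u|n^{k-r}$, and by~\eqref{eq:lip} $F$ is $\Lambda$-regular for a fixed
$\Lambda$. We verify~\eqref{eq:hyp}. For $r=k$ it holds because $\partial_kg_k=u$. If
$2\le r<k$ and $b_{r+1}\le n^{1/4}$, then
\[
  a_r\ \le\ c\,n\,a_{r+1}\ \le\ c\,n^{1-(r+1)/2+1/4}\ \le\ c\,n^{-1/4}.
\]
For large $n$ the distance in~\eqref{eq:hyp} is therefore equal to $|\partial_rg_r|$, and
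by Lemma~\ref{lem:single} this is at least a constant multiple of $a_r$. Let $\phi_n$ be
the characteristic function of $(N_\sigma(\Pi_n)-\mu_n)/s_n$. Theorem~\ref{thm:cf} gives,
for every $\kappa$,
\begin{equation}\label{eq:dom}
  |\phi_n(u)|\le c\,(1+u^2)^{-\kappa}\qquad
  \text{for all }|u|\le\pi s_n,\ C\in\sC_\gamma .
\end{equation}

By compactness it is enough to prove the assertions along sequences $C_n\in\sC_\gamma$
that converge weakly to some $C\in\sC_\gamma$. The variance in~\eqref{eq:BG} is positive,
since $h_{\sigma,1}$ is continuous and nonzero and $C$ has full support. By
Lemma~\ref{lem:moment} the left hand side of~\eqref{eq:BG} has bounded fourth moments, so
its variance converges as well. This gives the order of $s_n$, and
$\phi_n(u)\to e^{-u^2/2}$ for all $u$. With $x=(m-\mu_n)/s_n$, Fourier inversion yields
\[
  s_n^{j+1}\Delta^jp_n(m)=\frac1{2\pi}\int_{-\pi s_n}^{\pi s_n}
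   \bigl(s_n(e^{-\ii u/s_n}-1)\bigr)^j\phi_n(u)\,e^{-\ii ux}\,du .
\]
By~\eqref{eq:dom} and dominated convergence, the function that multiplies $e^{-\ii ux}$,
extended by zero, converges to $(-\ii u)^je^{-u^2/2}$ in $L^1(\bR)$. The assertion follows,
uniformly in $x$.
\end{proof}

\begin{remark}
(a) The theorem implies strict log-concavity in the central range. Indeed,
\[
  p_n(m)^2-p_n(m-1)p_n(m+1)=\Delta p_n(m)\,\Delta p_n(m-1)-p_n(m)\,\Delta^2p_n(m-1),
\]
and after multiplication by $s_n^4$ the right hand side is uniformly close to
$\varphi'^2-\varphi\varphi''=\varphi^2$, evaluated at $(m-\mu_n)/s_n$. For each fixed $x$
and all large $n$ it is therefore positive on $|m-\mu_n|\le xs_n$.

(b) In contrast to~\eqref{eq:BG}, the local theorem needs some assumption on the copula.
Let $C$ be concentrated on two increasing segments, one to the upper left of the other,
with masses $p$ and $1-p$, where $0<p<1/2$. Then $N_{21}(\Pi_n)=B(n-B)$ with $B$ binomial.
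This variable is asymptotically normal with standard deviation of order $n^{3/2}$, but it
takes at most $n+1$ values.
\end{remark}

\subsection{Prescribed counts far from the mean}

Let $H(C)=\int\ell\log\ell\,dC_0$ if $C$ has a density $\ell$, and $H(C)=\infty$ otherwise.
Define
\[
  \rho^*:=\max_Ct(C,\sigma),\qquad I(\rho):=\inf\{H(C):t(C,\sigma)=\rho\}.
\]
Here $\rho^*$ is the packing density of $\sigma$. The minimum of $t(\cdot,\sigma)$ is zero,
and is attained on one of the two diagonals. For uniformly distributed $\Pi_n$, the large
deviation principle of~\cite{Trashorras,KKRW} implies that
\begin{equation}\label{eq:ldp}
  \limsup_{n\to\infty}\frac1n\log P\bigl(t(\Pi_n,\sigma)\in B\bigr)\le-\inf_BI
  \qquad\text{for all closed }B\subset\bR .
\end{equation}
The corresponding lower bound is for open sets, that is, for windows that contain of the
order of $n^k$ values of $N_\sigma$. As Theorem~\ref{thm:llt} is uniform in the copula, we
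can replace the window by a single value.

\begin{theorem}\label{thm:ld}
{\rm(a)} For each $\varepsilon>0$ and all sufficiently large $n$, every integer $m$ with
$\varepsilon\le m/\binom nk\le\rho^*-\varepsilon$ is equal to $N_\sigma(\tau)$ for some
$\tau\in\bS_n$.

{\rm(b)} The function $I$ is finite on $(0,\rho^*)$ and monotone on either side of $1/k!$.
If $\rho\in(0,\rho^*)$ is a continuity point of $I$ and the integers $m_n$ satisfy
$m_n/\binom nk\to\rho$, then
\[
  \#\{\tau\in\bS_n:N_\sigma(\tau)=m_n\}=n!\,\exp\bigl(-nI(\rho)+o(n)\bigr).
\]
\end{theorem}

\begin{proof}
We use two operations that, by convexity, do not increase $H$. The first averages $C$ over
the cells of a $d\times d$ grid. This gives a copula with bounded density, which converges
weakly to $C$ as $d\to\infty$. The second passes to $C^{(s)}=(1-s)C+sC_0$, $0\le s\le1$.
Along this path $t(C^{(s)},\sigma)$ takes all values between $t(C,\sigma)$ and $1/k!$. This
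proves monotonicity. Applying both operations to a maximizer and to a minimizer of
$t(\cdot,\sigma)$ we obtain finiteness.

Now suppose that $\rho_n:=m_n/\binom nk\to\rho\in(0,\rho^*)$. Passing to subsequences, we may
assume that all $\rho_n$ are on the same side of $1/k!$, say $\rho_n\ge1/k!$. The other case
is symmetric. Fix $\rho'\in(\rho,\rho^*)$ and $\varepsilon>0$. The first operation provides a
copula $C$ with bounded density, $t(C,\sigma)>\rho$ and $H(C)\le I(\rho')+\varepsilon$. For
large $n$ there is an $s=s(n)$, bounded away from zero, such that $C_n:=C^{(s)}$ satisfies
$t(C_n,\sigma)=\rho_n$. These copulas belong to a fixed class $\sC_\gamma$, and under $C_n$ the
mean of $N_\sigma(\Pi_n)$ is $m_n$. By Theorem~\ref{thm:llt},
\[
  P_{C_n}\bigl(N_\sigma(\Pi_n)=m_n\bigr)\ \ge\ c\,n^{1/2-k}.
\]
The densities $\ell_n$ of $C_n$ are uniformly bounded away from $0$ and $\infty$. By
Hoeffding's inequality, $\sum_i\log\ell_n(Z_i)\le n(I(\rho')+2\varepsilon)$ outside an event of
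exponentially small $P_{C_n}$-probability. A change of measure gives, for large $n$,
\[
  P_{C_0}\bigl(N_\sigma(\Pi_n)=m_n\bigr)\ \ge\
  \tfrac c2\,n^{1/2-k}\,e^{-n(I(\rho')+2\varepsilon)} .
\]
In particular the left hand side is positive, and (a) follows by a subsequence argument. For
(b) let $\varepsilon\to0$ and $\rho'\to\rho$, and use~\eqref{eq:ldp} for the upper bound.
\end{proof}

\section{Balanced permutations}\label{sec:balanced}

\subsection{Patterns of length three}

In this subsection $\Pi_n$ is uniformly distributed and $N_\sigma$ stands for
$N_\sigma(\Pi_n)$. The six counts for $\sigma\in\bS_3$ add up to $\binom n3$, and
\begin{equation}\label{eq:inv}
  (n-2)N_{21}=N_{132}+N_{213}+2N_{231}+2N_{312}+3N_{321}.
\end{equation}
They are therefore determined by
\[
  \mathbf N:=(N_{21},N_{213},N_{231},N_{312},N_{321})\in\bZ^5,
\]
and $\Pi_n$ is 3-balanced if and only if $\mathbf N=E\mathbf N$. This requires that
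$n(n-1)/4$ and $\binom n3/6$ are integers, which is equivalent to
$n\equiv0,1,9,20,28,29\pmod{36}$. Such $n$ are called \emph{admissible}.

One linear combination of the counts is degenerate, as observed in~\cite{JNZ}, and has to be
scaled differently. Let $e_1=(-1,0,1)$, $e_2=(1,-2,1)$ and
$\theta_{ab}(\sigma)=\sum_{i=1}^3e_a(i)e_b(\sigma(i))$ for $a,b\in\{1,2\}$. Let $V_n\in\bR^5$
be the centered vector with components
\[
  n^{-5/2}\sum_{\sigma\in\bS_3}\theta_{ab}(\sigma)N_\sigma\quad(a,b\in\{1,2\}),
  \qquad n^{-2}\sum_{\sigma\in\bS_3}\sgn(\sigma)N_\sigma .
\]
Then $V_n=\mathsf M_n(\mathbf N-E\mathbf N)$ for a matrix $\mathsf M_n$ whose entries are
$O(1/n)$. The functions $1,\theta_{11},\theta_{12},\theta_{21},\theta_{22},\sgn$ on $\bS_3$ are
orthogonal, with squared norms $6,12,36,36,108,6$. The product of the norms is $7776$, so
by~\eqref{eq:inv},
\begin{equation}\label{eq:det}
   |\det\mathsf M_n|=7776\,(n-2)\,n^{-12}.
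\end{equation}

To describe the limit, let $P_1(x)=2x-1$, $P_2(x)=6x^2-6x+1$ and $\psi(x)=\sgn(x)-2x$. The
kernel for $\theta_{ab}$ is the sum, over the three points, of $e_a$ at the $x$-rank times $e_b$
at the $y$-rank. Given the first point $(x,y)$, its own term has mean $P_a(x)P_b(y)$, and each of
the other two terms has mean $\frac14P_a(x)P_b(y)$. Thus
\[
  h_{\theta_{ab},1}(x,y)=\tfrac32P_a(x)P_b(y).
\]
The kernel for $\sgn$ is the product of $\psi(x_1-x_2)+\psi(x_2-x_3)+\psi(x_3-x_1)$ and the same
expression in the $y$-coordinates. Hence $h_{\sgn,1}=0$ and
\[
  h_{\sgn,2}\bigl((x,y),(x',y')\bigr)=\psi(x-x')\,\psi(y-y').
\]
Let $\mathsf S$ be the integral operator on $L^2(C_0)$ with this kernel. It has infinite rank,
since $e^{2\pi\ii(jx+ly)}$ is an eigenfunction with eigenvalue $-1/(\pi^2jl)$ for all nonzero
integers $j,l$. By the limit theory for $U$-statistics~\cite{DM}, $V_n$ converges in distribution
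to the vector $V$ with components
\[
  \tfrac34\,\mathsf I_1(P_a\otimes P_b)\quad(a,b\in\{1,2\}),\qquad
  \tfrac12\,\mathsf I_2(h_{\sgn,2}),
\]
where $\mathsf I_1$ and $\mathsf I_2$ are the Wiener--It\^o integrals with respect to one white
noise on the unit square. The first four components are independent and normal, with standard
deviations $\frac34$ times $\frac13,\frac1{\sqrt{15}},\frac1{\sqrt{15}},\frac15$. By
Lemma~\ref{lem:moment} the covariance matrix of $V_n$ converges to that of $V$, which is diagonal
and nonsingular.

\begin{theorem}\label{thm:three}
The vector $V$ has a bounded continuous density $f$, and
\[
  \lim_{n\to\infty}\ \sup_{\mathbf m\in\bZ^5}\
  \Bigl|\frac{n^{11}}{7776}\,P(\mathbf N=\mathbf m)
   -f\bigl(\mathsf M_n(\mathbf m-E\mathbf N)\bigr)\Bigr|=0 .
\]
\end{theorem}

\begin{proof}
Let $u=(u_0,\ldots,u_4)\in[-\pi,\pi]^5$ and $F=u\cdot\mathbf N$. By~\eqref{eq:inv} this is a
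statistic of degree three with bounded coefficients. The kernels $h_{\theta,r}$,
$\theta\in\bR^{\bS_3}$, form a finite-dimensional space for each $r$, so $F$ is $\Lambda$-regular
for a fixed $\Lambda$. Let $\vartheta$ take the values $u_1,\ldots,u_4$ at $213,231,312,321$ and
the value $0$ at $123,132$, and put $\bar u=\max_{1\le i\le4}|u_i|$. Then
\[
  g_3=h_{\vartheta,3},\qquad g_2=u_0\,h_{21,2}+(n-2)\,h_{\vartheta,2}.
\]

For $r=3$ we use four probes. The first two are horizontal, with $y_1<y_2<y_3$ and
$y_1<y_3<y_2$. The third is the reflection of the first in the diagonal. The fourth has
$w_1=(x,y)$, $w_2=(x,y')$, $w_3=(x',y)$ with $x<x'$ and $y<y'$; its first two points have the
offsets of a horizontal probe, and $v_3^0=(0,1)$, $v_3^1=(0,-1)$. The values of these probes at
$g_3$ are
\begin{align*}
 \alpha_1&=\vartheta(123)-\vartheta(213)-\vartheta(312)+\vartheta(321)=-u_1-u_3+u_4,\\
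 \alpha_2&=\vartheta(132)-\vartheta(312)-\vartheta(213)+\vartheta(231)=-u_1+u_2-u_3,\\
 \alpha_3&=\vartheta(123)-\vartheta(213)-\vartheta(231)+\vartheta(321)=-u_1-u_2+u_4,\\
 \alpha_4&=\vartheta(132)-\vartheta(312)-\vartheta(231)+\vartheta(321)=-u_2-u_3+u_4.
\end{align*}
This system can be inverted over the integers:
\[
  u_1=\alpha_1-\alpha_2-\alpha_3,\quad u_3=\alpha_1-\alpha_2-\alpha_4,\quad
  u_2=\alpha_2+u_1+u_3,\quad u_4=\alpha_1+u_1+u_3 .
\]
Since $|u_i|=\dist(u_i,2\pi\bZ)$, it follows that
$\bar u\le c\max_i\dist(\alpha_i,2\pi\bZ)$. Also $a_3\le8\bar u$. This proves~\eqref{eq:hyp} for
$r=3$, and it shows that $\bar u\le ca_3$.

For $r=2$ we may assume that $b_3\le n^{1/4}$. Then $\bar u=O(n^{-5/4})$, so that
$g_2=u_0h_{21,2}+O(n^{-1/4})$ and $a_2\le2|u_0|+O(n^{-1/4})$. Every horizontal probe of order two
gives $\partial g_2=\pm u_0+O(n^{-1/4})$, which settles the case $|u_0|\ge1/4$. If $|u_0|<1/4$ and
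$n$ is large, then $|\partial g_2|\le4a_2<\pi$ for every probe. It is then enough to find finitely
many probes such that $\max|\partial h_{\theta,2}|$ is a norm on the space
$\{h_{\theta,2}:\theta\in\bR^{\bS_3}\}$. For $y_1<y_2$, the horizontal probe applied to
$\bar h_{\theta,2}$ is a linear combination of the six linearly independent functions obtained by
multiplying one of $x,1-x$ by one of $y_1,y_2-y_1,1-y_2$. The coefficients are the differences
$\theta(\sigma)-\theta(\sigma')$ for the six pairs of patterns that differ by an exchange of two
neighboring entries. If all these probes vanish, then $\theta$ is constant and $h_{\theta,2}=0$. As
the space is finite-dimensional, finitely many of them suffice.

Theorem~\ref{thm:cf} now applies. With $u=\mathsf M_n^{\mathsf T}v$ we have
$\var F=\var(v\cdot V_n)\ge c|v|^2$ for large $n$. Hence
\[
  |Ee^{\ii v\cdot V_n}|\le c\,(1+|v|^2)^{-3}\qquad\text{on }\
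  D_n:=\{v:\mathsf M_n^{\mathsf T}v\in[-\pi,\pi]^5\}.
\]
Every $v\in\bR^5$ lies in $D_n$ for large $n$. Thus the characteristic function of $V$ is integrable,
which gives the density $f$, and it is the $L^1$-limit of $1_{D_n}(v)Ee^{\ii v\cdot V_n}$. The
assertion follows from~\eqref{eq:det} and the inversion formula
\[
  P(\mathbf N=\mathbf m)=\frac{|\det\mathsf M_n|}{(2\pi)^5}\int_{D_n}
  e^{-\ii v\cdot\mathsf M_n(\mathbf m-E\mathbf N)}\,Ee^{\ii v\cdot V_n}\,dv .\qedhere
\]
\end{proof}

To count the 3-balanced permutations we need $f(0)$, and in particular we need to know that it is
positive. Let $\mathcal H\subset L^2(C_0)$ be the span of the four functions $P_a\otimes P_b$. Let
$\lambda_1\ge\lambda_2\ge\cdots$ be the positive eigenvalues, with multiplicities, of the compression
of $\mathsf S$ to $\mathcal H^\perp$.

\begin{corollary}\label{cor:three}
As $n\to\infty$ through the admissible integers, the number of 3-balanced permutations in $\bS_n$ is
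asymptotic to $c_{\rm bal}\,n!/n^{11}$, where
\[
  c_{\rm bal}=\frac{1382400}{\pi^3}\int_0^\infty\prod_{j\ge1}(1+\lambda_j^2u^2)^{-1/2}\,du
  \ \in\ (0,\infty).
\]
\end{corollary}

\begin{proof}
The reflection $(x,y)\mapsto(1-x,y)$ leaves $\mathcal H$ invariant and transforms $\mathsf S$ into
$-\mathsf S$. Hence the compression of $\mathsf S$ to $\mathcal H$ has trace zero, and the nonzero
eigenvalues of its compression to $\mathcal H^\perp$ are the numbers $\pm\lambda_j$. There are
infinitely many of these, because $\mathsf S$ has infinite rank, and they are square summable. The
product $\Phi(u)$ in the statement is therefore positive and integrable.

Let $\xi$ consist of the first four components of $V$. Choose an orthonormal basis of
$\mathcal H^\perp$ that diagonalizes the compression, with eigenvalues $\tilde\lambda_j$. The last
component of $V$ then has the form
\[
  Q(\xi)+\sum_j\Bigl(\frac{\tilde\lambda_j}2(\zeta_j^2-1)+c_j(\xi)\,\zeta_j\Bigr).
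\]
Here the $\zeta_j$ are independent standard normal variables, independent of $\xi$, the $c_j$ are linear
and square summable, and $Q$ is a quadratic form. There is no constant term because the trace on
$\mathcal H$ vanishes. The conditional characteristic function given $\xi$ is continuous in $\xi$, is
bounded in absolute value by $\prod_j(1+\tilde\lambda_j^2u^2)^{-1/4}=\Phi(u)$, and is equal to $\Phi(u)$
at $\xi=0$. So the conditional density is jointly continuous, and its product with the density of $\xi$
is $f$. The product of the four standard deviations is $9/6400$, which gives
\[
  f(0)=\frac{6400}{9\,(2\pi)^2}\cdot\frac1\pi\int_0^\infty\Phi(u)\,du .
\]
Now apply Theorem~\ref{thm:three} with $\mathbf m=E\mathbf N$.
\end{proof}

\subsection{Longer patterns}

For $k\ge4$ the pattern counts satisfy nonlinear identities, and we do not have an analogue of
Theorem~\ref{thm:three} for the full vector of counts. Exact balance is then impossible. With
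\[
  \delta_k(n):=\min_{\tau\in\bS_n}\ \max_{\sigma\in\bS_k}\
  \Bigl|N_\sigma(\tau)-\frac1{k!}\binom nk\Bigr|,
\]
it is shown in~\cite{BLL} that $\liminf_{n\to\infty}\delta_k(n)/n^{k-1}>0$ for every $k\ge4$. A uniformly
distributed permutation only gives $\delta_k(n)=O(n^{k-1/2})$, because of the first level
in~\eqref{eq:hoeff}. We reduce this contribution by stratifying the sample along a space-filling curve, a
device known from numerical integration; see e.g.~\cite{HeOwen}. As in~\eqref{eq:lip}, uniform marginals
are all that is needed, so the argument applies to every copula.

\begin{theorem}\label{thm:strat}
There is an absolute constant $c$ such that, for every copula $C$ and every $n\ge2$, some $\tau\in\bS_n$
satisfies
\[
  \Bigl(\sum_{\sigma\in\bS_k}\bigl(t(\tau,\sigma)-t(C,\sigma)\bigr)^2\Bigr)^{1/2}
  \ \le\ \frac{c\,k^3}{n}\qquad\text{for all }2\le k\le n .
\]
In particular, $\delta_k(n)$ is of exact order $n^{k-1}$ for every $k\ge4$.
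\end{theorem}

\begin{proof}
Let $\chi:[0,1]\to[0,1]^2$ be the Hilbert curve, which is onto and satisfies
$\|\chi(s)-\chi(s')\|_1^2\le c|s-s'|$. For $Z$ with distribution $C$, let $Q$ be the quantile function of
$\min\chi^{-1}(Z)$. Take independent variables $U_i$ that are uniform on $((i-1)/n,i/n)$, and put
$Z_i=\chi(Q(U_i))$ for $i\in[n]$. The laws $\nu_i$ of these points add up to $nC$. In particular there are
almost surely no ties, and the points define a random permutation $\Pi$. As $Q$ is monotone, the diameters
$d_i$ of the supports of the $\nu_i$ satisfy $\sum_id_i^2\le c$.

The number $t(C,\sigma)$ is the average of $\int h_\sigma\,d\nu_{i_1}\cdots d\nu_{i_k}$ over all tuples in
$[n]^k$, and $Et(\Pi,\sigma)$ is the average over the tuples with distinct entries. At most a fraction
$\binom k2/n$ of the tuples has a repeated entry, so that
\[
  \sum_{\sigma\in\bS_k}\bigl|Et(\Pi,\sigma)-t(C,\sigma)\bigr|\ \le\ k^2/n .
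\]

To bound the variances, replace $Z_i$ by an independent copy $Z_i'$. Let $M_i$ be the number of $j\ne i$ for
which a coordinate of $Z_j$ lies between the corresponding coordinates of $Z_i$ and $Z_i'$. Given $Z_i$ and
$Z_i'$, this is a sum of independent indicators. Its mean is at most $nd_i$, because $C$ has uniform
marginals. Hence
\[
  \sum_iEM_i^2\ \le\ \sum_i\,(n^2d_i^2+nd_i)\ \le\ c\,n^2 .
\]
The pattern of a $k$-element set can change only if the set contains $i$ and one of these indices $j$. So the
vector $(t(\Pi,\sigma))_{\sigma\in\bS_k}$ changes by at most
$2M_i\binom{n-2}{k-2}/\binom nk\le2M_ik^2/n^2$ in the $\ell^1$-norm, and thus in the $\ell^2$-norm. The
Efron--Stein inequality~\cite{Steele} bounds a variance by half the sum of the mean squared changes under
such replacements. Summing it over $\sigma$ we obtain $\sum_\sigma\var t(\Pi,\sigma)\le ck^4/n^2$. Together
with the bound for the means this gives
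\[
  E\sum_{k=2}^nk^{-6}\sum_{\sigma\in\bS_k}\bigl(t(\Pi,\sigma)-t(C,\sigma)\bigr)^2\ \le\ \frac c{n^2},
\]
and some value $\tau$ of $\Pi$ has the required property. For $C=C_0$ it follows that
$\delta_k(n)=O(n^{k-1})$, which matches the lower bound of~\cite{BLL}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BG} Baringhaus, L. and Gr\"ubel, R. (2026). Pattern-based tests for two-dimensional copulas. arXiv preprint.

\bibitem{Bender} Bender, E.A. (1973). Central and local limit theorems applied to asymptotic enumeration. \emph{J. Combin. Theory Ser. A} \textbf{15} 91--111.

\bibitem{BLL} Beniamini, G., Lavee, N. and Linial, N. (2025). How balanced can permutations be? \emph{Combinatorica} \textbf{45}.

\bibitem{BGZ} Bentkus, V., G\"otze, F. and van Zwet, W.R. (1997). An Edgeworth expansion for symmetric statistics. \emph{Ann. Statist.} \textbf{25} 851--896.

\bibitem{Berkowitz} Berkowitz, R. (2018). A local limit theorem for cliques in $G(n,p)$. arXiv:1811.03527.

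\bibitem{BSS} Berkowitz, R., Sah, A. and Sawhney, M. (2021). Number of arithmetic progressions in dense random subsets of $\bZ/n\bZ$. \emph{Israel J. Math.} \textbf{244} 589--620.

\bibitem{Bona} B\'ona, M. (2007). The copies of any permutation pattern are asymptotically normal. arXiv:0712.2792.

\bibitem{BSV} B\'ona, M., Sagan, B.E. and Vatter, V.R. (2002). Pattern frequency sequences and internal zeros. \emph{Adv. in Appl. Math.} \textbf{28} 395--420.

\bibitem{BFW} Borga, J., F\'eray, V. and Winkler, P. (2026). Permutons. arXiv:2611.12104.

\bibitem{CP} Cooper, J. and Petrarca, A. (2008). Symmetric and asymptotically symmetric permutations. arXiv:0801.4181.

\bibitem{DM} Dynkin, E.B. and Mandelbaum, A. (1983). Symmetric statistics, Poisson point processes, and multiple Wiener integrals. \emph{Ann. Statist.} \textbf{11} 739--745.

\bibitem{EZ} Even-Zohar, C. (2020). Patterns in random permutations. \emph{Combinatorica} \textbf{40} 775--804.

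\bibitem{FMN} F\'eray, V., M\'eliot, P.-L. and Nikeghbali, A. (2020). Graphons, permutons and the Thoma simplex: three mod-Gaussian moduli spaces. \emph{Proc. Lond. Math. Soc.} \textbf{121} 876--926.

\bibitem{GK} Gilmer, J. and Kopparty, S. (2016). A local central limit theorem for triangles in a random graph. \emph{Random Structures Algorithms} \textbf{48} 732--750.

\bibitem{Goetze} G\"otze, F. (1979). Asymptotic expansions for bivariate von Mises functionals. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{50} 333--355.

\bibitem{HeOwen} He, Z. and Owen, A.B. (2016). Extensible grids: uniform sampling on a space filling curve. \emph{J. R. Stat. Soc. Ser. B} \textbf{78} 917--931.

\bibitem{Hofer} Hofer, L. (2018). A central limit theorem for vincular permutation patterns. \emph{Discrete Math. Theor. Comput. Sci.} \textbf{19}(2).

\bibitem{Hopp} Hoppen, C., Kohayakawa, Y., Moreira, C.G., R\'ath, B. and Sampaio, R.M. (2013). Limits of permutation sequences. \emph{J. Combin. Theory Ser. B} \textbf{103} 93--113.

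\bibitem{JNZ} Janson, S., Nakamura, B. and Zeilberger, D. (2015). On the asymptotic statistics of the number of occurrences of multiple permutation patterns. \emph{J. Comb.} \textbf{6} 117--143.

\bibitem{KKRW} Kenyon, R., Kr\'al', D., Radin, C. and Winkler, P. (2020). Permutations with fixed pattern densities. \emph{Random Structures Algorithms} \textbf{56} 220--250.

\bibitem{Margolius} Margolius, B.H. (2001). Permutations with inversions. \emph{J. Integer Seq.} \textbf{4}, Article 01.2.4.

\bibitem{SS} Sah, A. and Sawhney, M. (2022). Local limit theorems for subgraph counts. \emph{J. Lond. Math. Soc.} \textbf{105} 950--1011.

\bibitem{Steele} Steele, J.M. (1986). An Efron--Stein inequality for nonsymmetric statistics. \emph{Ann. Statist.} \textbf{14} 753--758.

\bibitem{Trashorras} Trashorras, J. (2008). Large deviations for symmetrised empirical measures. \emph{J. Theoret. Probab.} \textbf{21} 397--412.

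\end{thebibliography}

\end{document}
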